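\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,mathrsfs,geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\bL}{\mathbb L}
\newcommand{\bH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\sL}{\mathscr L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\e}{\mathrm e}
\newcommand{\dif}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\mathrm{var}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf (Step #1)}}

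\begin{document}

\title[The Gaussian limit for rough multiplicative noise]{The Non-Gaussian to Gaussian Transition for Rough Multiplicative Noise: Exact Rates and a Dimensional Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the limit $\alpha\uparrow2$ for SDEs with multiplicative $\alpha$-stable noise, a uniformly elliptic noise coefficient and a measurable drift. In the plane the noise coefficient may be merely measurable. In higher dimensions it may be uniformly continuous with an arbitrary modulus. We prove that the heat kernels and, under dissipativity, the invariant measures have a first-order expansion in $2-\alpha$ in weighted total variation, and that the leading term never vanishes. Hence the rate is exactly $2-\alpha$ for every such equation (Theorems \ref{th:1} and \ref{th:2}). The planar result fails in every dimension $d\ge3$. With fixed ellipticity constants, the stable and Gaussian laws can be at distance of order one for $\alpha$ arbitrarily close to $2$, and a single coefficient can violate any prescribed rate (Theorem \ref{th:3}).
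\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $L^{(\alpha)}$, $\alpha\in(0,2]$, be the rotationally invariant $\alpha$-stable process in $\R^d$, $d\ge2$, normalized by $\E\e^{i\xi\cdot L^{(\alpha)}_t}=\e^{-t|\xi|^\alpha}$. It is a heavy-tailed pure jump process if $\alpha<2$, and $\sqrt2$ times a Brownian motion if $\alpha=2$. We consider
\begin{equation}\label{sde}
\dif X^{(\alpha)}_t=b(X^{(\alpha)}_t)\,\dif t+\sigma(X^{(\alpha)}_{t-})\,\dif L^{(\alpha)}_t
\end{equation}
as $\alpha\uparrow2$. This limit measures the error made when a noise with slightly heavy tails is modelled as Gaussian. In a heterogeneous medium, $\sigma$ depends on the position and has no reason to be smooth.

For $\alpha=2$ the natural regularity thresholds are classical. Suppose that $a=\sigma\sigma^*$ is uniformly elliptic and $b$ is bounded. Uniqueness in law holds if $a$ is continuous \cite{SV}, and in the plane if $a$ is only measurable \cite{Kr69}. It can fail for measurable $a$ when $d\ge3$ \cite{Na,Sa}. We show that the transition from stable to Gaussian noise follows the same pattern. Its rate is exactly $2-\alpha$ for uniformly continuous coefficients and for measurable planar ones, and there is no rate for measurable coefficients in higher dimensions.

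\subsection{Heat kernel estimates: from smooth to rough coefficients}
Liu, Ren and Wu \cite{LRW} asked under which conditions the convergence of stable densities to the Gaussian density carries over to SDEs, and at what speed. For additive noise and H\"older drift they obtained a pointwise bound of order $2-\alpha$ by the parametrix method. Qualitative convergence had been studied by Liu \cite{Liu}. For smooth drifts, the rate $2-\alpha$ in Wasserstein and total variation distances is due to Deng, Schilling and Xu \cite{DSX} and to Deng, Li, Schilling and Xu \cite{DLSX}. An extension of the Malliavin calculus approach to multiplicative noise is reported in \cite{LRW}.

There is a clear obstacle to treating rough $\sigma$. The derivative in $\alpha$ of the symbol $(\xi\cdot a(x)\xi)^{\alpha/2}$ at $\alpha=2$ grows like $|\xi|^2\log|\xi|$. A direct comparison of the generators therefore needs more than two derivatives of the solution of the Kolmogorov equation, or some smoothness of the density. Neither is available for continuous $a$, and the density need not even be locally bounded \cite{Bau,Es}. One might thus expect the rate to depend on the modulus of continuity of $a$.

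Theorem \ref{th:1} shows that it does not. Let $\sL_\alpha$ be the generator of \eqref{sde}. Instead of $\sL_\alpha$, we differentiate $\sL_\alpha(1-\Delta)^{-\alpha/2}$. Its principal symbol
\begin{equation}\label{idea}
-\Big(\frac{\xi\cdot a(x)\xi}{1+|\xi|^2}\Big)^{\alpha/2}
\end{equation}
is a \emph{holomorphic} family of Mikhlin multipliers, however rough $a$ is. The logarithm now falls on the Bessel potential $(1-\Delta)^{-\alpha/2}$. We need that operator only as a map from $L^p$ to $L^\infty$, where there is room to spare. A single $W^{2,p}$ estimate for the Gaussian equation then controls the whole transition.

Two ingredients have antecedents. Guillen and Schwab \cite{GS} used a potential of order $2-\alpha$ to turn a special class of nonlocal operators into second-order ones. The $L^p$ perturbation method for martingale problems is that of \cite{SV}; see Komatsu \cite{Ko} for stable generators. For kernels that are not homogeneous in the jump variable, Ryu \cite{Ry} proves $L^p$ estimates that are robust as $\alpha\to2$ under a Dini condition, and shows that uniform continuity is not enough for the $L^p$ theory.

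\subsection{$\alpha$-dependence of invariant measures}
The rate $2-\alpha$ for invariant measures was proved in \cite{DSX,DLSX,LRW}, and its optimality was checked there for the Ornstein--Uhlenbeck drift. Wu and Zhao \cite{WZ} then removed all regularity assumptions on the drift, for additive noise. They use Stein's method and move derivatives onto the invariant density, which is H\"older continuous in their setting. Their growth and dissipativity conditions on $b$ are weaker than ours. Theorem \ref{th:2} allows rough multiplicative noise, holds uniformly in time, and gives the exact order for every admissible pair $(\sigma,b)$.

\begin{table}[ht]
\caption{Quantitative results for the limit $\alpha\uparrow2$}
\centering\small
\begin{tabular}{c|c|c|c}
\hline
\bf References&\bf Noise coefficient&\bf Drift&\bf Conclusion\\ \hline
\cite{DSX,DLSX}&constant&$C^3$&Wasserstein, TV bounds\\ \hline
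\cite{LRW}&constant&H\"older&pointwise, weighted TV bounds\\ \hline
\cite{WZ}&constant&measurable&TV bound (invariant measures)\\ \hline
Present&measurable ($d=2$),&measurable&first-order expansion\\
&unif.\ continuous ($d\ge3$)&&in weighted TV\\ \hline
\end{tabular}
\end{table}

The restriction on the dimension is necessary. In dimension three we build a periodic medium that acts as an amplifier. Each layer multiplies a small discrepancy between the stable and Gaussian effective coefficients by at least $4/3$, while the ellipticity constants stay fixed. We use classical periodic homogenization (see \cite{BLP}, and \cite{Fr} for stable noise). Multiscale constructions in nondivergence form go back to Nadirashvili \cite{Na} and Safonov \cite{Sa}; see \cite{LST} for a recent three-dimensional counterexample to regularity.

\subsection{Conventions and notations}
We always write $\eps:=2-\alpha$. The letter $c$ denotes a positive constant that may change from line to line, and $A\lesssim B$ means $A\le cB$.
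\begin{itemize}
\item $\jb x:=(1+|x|^2)^{1/2}$, $\ell(t):=1+|\log t|$, and $B_R$ is the open ball of radius $R$ centred at $0$.
\item $\cA$ is the set of symmetric matrices $A$ with $\kappa^{-1}\I\le A\le\kappa\I$.
\item For $q\in(0,2)$ we put $V(x):=\jb x^q$. For a signed measure $\mu$ we put $\|\mu\|_V:=\int V\dif|\mu|$ and $\|\mu\|_\var:=|\mu|(\R^d)$.
\item $Q_j:=j+[0,1)^d$ for $j\in\mathbb Z^d$, and $\bL^p$ is the space with norm $\|f\|_{\bL^p}:=\sup_j\|f\|_{L^p(Q_j)}$.
\item $\rho_\eta$ is an even, nonnegative, smooth mollifier supported in $B_\eta$.
\end{itemize}

\subsection{Outline of paper}
Section \ref{s:2} states the results. Section \ref{s:3} contains the multiplier bounds and the Gaussian resolvent estimate. Section \ref{s:4} treats bounded drifts. Theorems \ref{th:1}, \ref{th:2} and \ref{th:3} are proved in Sections \ref{s:5}, \ref{s:6} and \ref{s:7}, respectively.

\section{Main results}\label{s:2}

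\subsection{Heat kernel estimates}
The coefficients $\sigma:\R^d\to\R^{d\times d}$ and $b:\R^d\to\R^d$ are Borel functions. Let $\gamma=\gamma(d,\kappa)>0$ be the constant of Lemma \ref{l:gauss}. We use the following conditions.
\begin{itemize}
\item[$(\mathbf H_\sigma)$] The matrix $a:=\sigma\sigma^*$ takes values in $\cA$. If $d\ge3$, there is also $r_0\in(0,1]$ such that $|a(x)-a(y)|\le\gamma$ whenever $|x-y|\le r_0$.
\item[$(\mathbf H_b)$] For some $c_1,m\ge1$, we have $x\cdot b(x)\le c_1\jb x^2$ and $|b(x)|\le c_1\jb x^m$.
\end{itemize}
For $d=2$, condition $(\mathbf H_\sigma)$ is uniform ellipticity alone, and we set $r_0:=1$. For $d\ge3$ it holds for every uniformly continuous $\cA$-valued $a$. Fix $q\in(0,2)$ and put $\Theta:=(d,\kappa,r_0,c_1,m,q)$.

\begin{theorem}[Heat kernel expansion]\label{th:1}
Assume $(\mathbf H_\sigma)$ and $(\mathbf H_b)$. There are $\alpha_0=\alpha_0(d,\kappa,q)\in(q\vee\frac32,2)$, and $\delta\in(0,1)$ and $N\ge3$ depending only on $\Theta$, such that the following holds for $\alpha\in[\alpha_0,2]$.

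\smallskip\noindent{\rm(i)} For every starting point, \eqref{sde} has a weak solution, which is unique in law. Its transition probabilities $P^{(\alpha)}_t(x,\cdot)$, $t>0$, have densities.

\smallskip\noindent{\rm(ii)} There are signed measures $\Xi_{t,x}$, independent of $\alpha$, such that for all $T>0$, $t\in(0,T]$ and $x\in\R^d$,
\begin{align}
\big\|P^{(\alpha)}_t(x,\cdot)-P^{(2)}_t(x,\cdot)\big\|_V&\le c\,(2-\alpha)\ell(t)\jb x^N,\label{m1}\\
\big\|P^{(\alpha)}_t(x,\cdot)-P^{(2)}_t(x,\cdot)-(2-\alpha)\Xi_{t,x}\big\|_V&\le c\,\big((2-\alpha)\ell(t)\big)^{1+\delta}\jb x^N,\label{m2}
\end{align}
where $c=c(T,\Theta)$.

\smallskip\noindent{\rm(iii)} $\Xi_{t,x}\ne0$ for every $t>0$ and $x\in\R^d$.
\end{theorem}

\begin{remark}
The factor $\ell(t)$ cannot be removed. For $\sigma=\I$, $b=0$, $x=0$ and $t<1$, testing with $\cos(\xi\cdot y)$, $|\xi|=t^{-1/2}$, bounds the left side of \eqref{m1} from below by $\e^{-t^{\eps/2}}-\e^{-1}\gtrsim1\wedge(\eps|\log t|)$. We do not recover the pointwise bounds of \cite{LRW}. They have no analogue under $(\mathbf H_\sigma)$, since the densities may be unbounded.
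\end{remark}

\subsection{$\alpha$-dependence of invariant measures}
We add the dissipativity condition
\begin{itemize}
\item[$(\mathbf H_b^{\rm diss})$] For some $c_0>0$, we have $x\cdot b(x)\le-c_0|x|^2+c_1$.
\end{itemize}

\begin{theorem}[Exact convergence rate]\label{th:2}
Assume $(\mathbf H_\sigma)$, $(\mathbf H_b)$ and $(\mathbf H_b^{\rm diss})$. There are $\alpha_1\in[\alpha_0,2)$ and $c,\delta'>0$, depending only on $\Theta$ and $c_0$, and a signed measure $\Xi_\infty\neq0$, such that for $\alpha\in[\alpha_1,2]$ the equation \eqref{sde} has a unique invariant probability measure $\mu^{(\alpha)}$, and
\begin{align}
\sup_{t\ge1}\big\|P^{(\alpha)}_t(x,\cdot)-P^{(2)}_t(x,\cdot)\big\|_V&\le c\,(2-\alpha)\jb x^N,\label{m3}\\
\|\mu^{(\alpha)}-\mu^{(2)}\|_V&\le c\,(2-\alpha),\label{m4}\\
\|\mu^{(\alpha)}-\mu^{(2)}-(2-\alpha)\Xi_\infty\|_V&\le c\,(2-\alpha)^{1+\delta'}.\label{m5}
\end{align}
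In particular, $\|\mu^{(\alpha)}-\mu^{(2)}\|_\var/(2-\alpha)$ has a finite and strictly positive limit as $\alpha\uparrow2$.
\end{theorem}

\subsection{Failure in higher dimensions}
Put $\kappa_*:=400$. Let $X^{(\alpha)}$ and $X^{(2)}$ be weak solutions of \eqref{sde} with the same coefficients. Suppose that both start from $0$, or that both are stationary. We define
$$
\mathcal D:=\int_1^2\big\|{\rm Law}(X^{(\alpha)}_t)-{\rm Law}(X^{(2)}_t)\big\|_\var\,\dif t .
$$
In the stationary case, $\mathcal D$ is the distance between the invariant measures.

\begin{theorem}[No rate for $d\ge3$]\label{th:3}
Let $d\ge3$ and $b(x)=-x$. The coefficients below are diagonal and satisfy $\I\le\sigma\sigma^*\le\kappa_*\I$. The conclusions hold for every pair of solutions as above.

\smallskip\noindent{\rm(i)} There is $c_*=c_*(d)>0$ such that for every $\alpha\in(2-10^{-4},2)$ there is $\sigma$ with $\sigma-\I\in C_c^\infty(B_1)$ and $\mathcal D\ge c_*$.

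\smallskip\noindent{\rm(ii)} Let $\omega:(0,1)\to(0,\infty)$ satisfy $\omega(0+)=0$, and let $U_1,U_2,\dots$ be disjoint open balls. There are $\sigma=\I+\sum_k\sigma_k$, with $\sigma_k\in C_c^\infty(U_k)$, and a sequence $\alpha_k\uparrow2$ such that $\mathcal D\ge k\,\omega(2-\alpha_k)$ when $\alpha=\alpha_k$.
\end{theorem}

In (ii) the balls may shrink to a point, and then $\sigma$ is smooth away from that point. They may also go to infinity, and then $\sigma$ is smooth and \eqref{sde} is strongly well posed. Theorems \ref{th:2} and \ref{th:3}(i) give the following dichotomy.

\begin{corollary}
Let $b(x)=-x$. Let $\mathcal E_d(\alpha)$ be the supremum of $\|\mu^{(\alpha)}-\mu^{(2)}\|_\var$ over all smooth $\sigma$ with $\I\le\sigma\sigma^*\le\kappa_*\I$ and all corresponding invariant probability measures. Then $\mathcal E_2(\alpha)\asymp2-\alpha$ as $\alpha\uparrow2$, whereas $\liminf_{\alpha\uparrow2}\mathcal E_d(\alpha)>0$ for every $d\ge3$.
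\end{corollary}

\section{Preliminaries}\label{s:3}

\subsection{Infinitesimal generators}
For $A\in\cA$, let $\Lambda_{\alpha,A}$ be the operator with symbol $-(\xi\cdot A\xi)^{\alpha/2}$. Then $\Lambda_{2,A}u=A:\nabla^2u$. For $\alpha\in[\frac32,2)$ and $u\in C_b^2$,
$$
\Lambda_{\alpha,A}u(x)=\frac{c_{d,\alpha}}2\int\big(u(x+\sqrt Az)+u(x-\sqrt Az)-2u(x)\big)\frac{\dif z}{|z|^{d+\alpha}},\qquad c_{d,\alpha}\asymp\eps .
$$
The generator of \eqref{sde} is
$$
\sL_\alpha u(x)=\Lambda_{\alpha,a(x)}u(x)+b(x)\cdot\nabla u(x).
$$
As $\sigma$ is invertible, weak solutions correspond to solutions of the martingale problem for $\sL_\alpha$ on $C_c^\infty$.

We also need averages of these operators. A \emph{relaxed coefficient} is a measurable family $\varpi=(\varpi_x)_{x\in\R^d}$ of probability measures on $\cA$. We define its operator and its mean by
$$
\Lambda^\varpi_\alpha u(x):=\int\Lambda_{\alpha,A}u(x)\,\varpi_x(\dif A),\qquad\bar a(x):=\int A\,\varpi_x(\dif A).
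$$
Note that $\Lambda_2^\varpi=\bar a:\nabla^2$.

\subsection{Multipliers on uniformly local spaces}
Let $p\in(d,\infty)$. For a symbol $\fm$, let $[\fm]$ be the smallest constant such that
$$
|\partial^k\fm(\xi)|\le[\fm]\,(1\wedge|\xi|)\,|\xi|^{-|k|}\qquad\text{for }\xi\ne0,\ |k|\le d+2 .
$$

\begin{lemma}\label{l:mult}
The formula $\fm(D)g:=\sum_j\fm(D)(1_{Q_j}g)$ defines an operator on $\bL^p$ of norm at most $c(d,p)[\fm]$.
\end{lemma}

\begin{proof}
The dyadic piece of $\fm$ at frequency $2^n$ has a kernel bounded by $c[\fm](1\wedge2^n)2^{nd}(1+2^n|x|)^{-d-2}$. Summing over $n\in\mathbb Z$, we see that the kernel of $\fm(D)$ is bounded by $c[\fm]|x|^{-d-1}$ for $|x|\ge1$. To estimate $\fm(D)g$ on a given cube, use Mikhlin's theorem for the nearby cubes and the kernel bound for the others.
\end{proof}

For complex $\alpha$ with $|\alpha-2|\le\frac12$, put
$$
G_\alpha:=(1-\Delta)^{-\alpha/2},\qquad\fm_{\alpha,A}(\xi):=\Big(\frac{\xi\cdot A\xi}{1+|\xi|^2}\Big)^{\alpha/2}.
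$$
Let $\bH^\alpha:=G_\alpha\bL^p$, with $\|G_\alpha g\|_{\bH^\alpha}:=\|g\|_{\bL^p}$. On this space we define $\Lambda_{\alpha,A}G_\alpha g:=-\fm_{\alpha,A}(D)g$.

For real $\alpha\le2$ this agrees with the earlier definition, in the sense that $\rho_\eta*\Lambda_{\alpha,A}u=\Lambda_{\alpha,A}(\rho_\eta*u)$. Indeed, the identity holds for compactly supported $g$ by the Fourier transform, and in general by summing over cubes. The space $\bH^\alpha$ is invariant under dilations, by Lemma \ref{l:mult} applied to $\big((1+|\xi|^2)/(1+r^{-2}|\xi|^2)\big)^{\alpha/2}-1$. Moreover,
\begin{equation}\label{scal}
\Lambda_{\alpha,A}[u(r\,\cdot)]=r^\alpha(\Lambda_{\alpha,A}u)(r\,\cdot).
\end{equation}

\begin{lemma}\label{l:hol}
{\rm(i)} The operators $G_\alpha:\bL^p\to C_b$, $\nabla G_\alpha:\bL^p\to\bL^p$ and $\Lambda_\alpha^\varpi G_\alpha:\bL^p\to\bL^p$ are holomorphic in $\alpha$ on the disc $|\alpha-2|<\frac12$. Their norms are bounded by $c(d,p,\kappa)$, for every relaxed coefficient $\varpi$.

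{\rm(ii)} If $u\in\bH^\alpha$, then $\sup_{A\in\cA}|\Lambda_{\alpha,A}u|\in\bL^p$. As $\eta\to0$, the function $\sup_{A\in\cA}|\Lambda_{\alpha,A}(\rho_\eta*u-u)|$ stays bounded in $\bL^p$ and tends to $0$ in $L^p_{\rm loc}$.
\end{lemma}

\begin{proof}
The kernel of $G_\alpha$ is $\Gamma(\alpha/2)^{-1}\int_0^\infty t^{\alpha/2-1}\e^{-t}(4\pi t)^{-d/2}\e^{-|x|^2/4t}\dif t$. It decays exponentially and is $O(|x|^{3/2-d})$ near $0$. Since $p>d$, its $L^{p'}(Q_j)$ norms are summable. This bounds $G_\alpha:\bL^p\to C_b$. Lemma \ref{l:mult} bounds $\nabla G_\alpha$.

Let $\cA':=\{A:(2\kappa)^{-1}\I<A<2\kappa\I\}$ and $k_0:=d^2$. Every derivative of order $n\ge1$ in $\xi$ of $\log\big(\xi\cdot A\xi/(1+|\xi|^2)\big)$ is $O(|\xi|^{-n})$. Its derivatives in $A$ are smooth and homogeneous of degree $0$ in $\xi$. Also $|\fm_{\alpha,A}(\xi)|\lesssim(1\wedge|\xi|)^{3/2}$. Hence $[\partial_A^k\fm_{\alpha,A}]\lesssim1$ for each $k$, uniformly in $A\in\cA'$ and in $\alpha$. Sobolev's inequality in the variable $A$ gives, for a.e.\ $x$,
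\begin{equation}\label{sob}
\sup_{A\in\cA}|\fm_{\alpha,A}(D)g(x)|\lesssim\sum_{|k|\le k_0}\int_{\cA'}\big|(\partial_A^k\fm_{\alpha,A})(D)g(x)\big|\,\dif A .
\end{equation}
Here we use the version of $\fm_{\alpha,A}(D)g(x)$ that is continuous in $A$. By Lemma \ref{l:mult}, the right side has $\bL^p$ norm at most $c\|g\|_{\bL^p}$. This bounds $\Lambda_\alpha^\varpi G_\alpha$.

All the kernels and symbols above are holomorphic in $\alpha$. By Cauchy's inequalities, their $n$-th Taylor coefficients at $\alpha=2$ obey the same bounds with an extra factor $2^n$. The corresponding power series of operators therefore converge in norm, which proves (i). For (ii), apply \eqref{sob} to $g$ and to $\rho_\eta*g-g$, and use dominated convergence in $A$.
\end{proof}

\subsection{The Gaussian resolvent}
We quote the following result. There are $p\in(d,\infty)$, $\gamma>0$, $r_*\ge1$ and $c$, depending only on $d$ and $\kappa$, with this property. Let $\bar a:\R^d\to\cA$ be Borel, and suppose that
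\begin{equation}\label{unit}
d=2,\qquad\text{or}\qquad|\bar a(x)-\bar a(y)|\le\gamma\ \text{ for }|x-y|\le r_* .
\end{equation}
Then $1-\bar a:\nabla^2$ is an isomorphism from $W^{2,p}(\R^d)$ onto $L^p(\R^d)$, and its inverse has norm at most $c$.

For $d=2$ this is \cite[Theorem 2.8]{DK}, with $p>2$ close to $2$. For $d\ge3$ it is the classical estimate obtained by freezing the coefficients, with $p=d+1$; see \cite[Chapters 5--6]{Kr08}. We fix these values of $p$, $\gamma$ and $r_*$ from now on.

\begin{lemma}\label{l:gauss}
There are $\theta\in(0,\frac\pi4)$ and $c$, depending only on $d$ and $\kappa$, such that the following holds. If $\bar a$ satisfies \eqref{unit}, $|\lambda|=1$ and $|\arg\lambda|\le\frac\pi2+\theta$, then $(\lambda-\bar a:\nabla^2)G_2$ is invertible on $\bL^p$, and its inverse has norm at most $c$.
\end{lemma}

\begin{proof}
Write $L:=\bar a:\nabla^2$.

\step1 Let $\lambda=1$ and $w_z(x):=\e^{-\eta\jb{x-z}}$. As a map from $W^{2,p}$ to $L^p$, the operator $w_z(1-L)w_z^{-1}$ differs from $1-L$ by $O(\eta)$. So it is invertible for a small fixed $\eta$, uniformly in $z$. The weighted spaces do not depend on $z$ as sets, and $\sup_z\|w_zf\|_{L^p}\asymp\|f\|_{\bL^p}$. Hence $1-L$ is an isomorphism from $\{u:u,\nabla u,\nabla^2u\in\bL^p\}$ onto $\bL^p$. The case $\bar a=\I$ shows that the former space is $\bH^2$.

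\step2 Let $|\lambda|=1$, $\operatorname{Re}\lambda\ge0$, $u\in\bH^2$ and $f:=(\lambda-L)u$. We claim that $\|u\|_{\bH^2}\lesssim\|f\|_{\bL^p}$. Put $u_1:=(1-L)^{-1}f$ and $v:=u-u_1$. Then $(\lambda-L)v=h$, where $h:=(1-\lambda)u_1$ satisfies $\|h\|_\infty\lesssim\|f\|_{\bL^p}$.

Fix $x$. Let $Y$ be a diffusion with generator $L$, started at $x$, obtained as a weak limit of diffusions with mollified coefficients \cite[Section 2.6]{Kr80}. Apply the Krylov--Safonov H\"older estimate \cite{KS} to the approximating Kolmogorov equations, on cylinders of radius $\sqrt t$, and pass to the limit. This gives $\beta=\beta(d,\kappa)>0$ such that
$$
|\E v(Y_{t+1})-\E v(Y_t)|\lesssim t^{-\beta}\|v\|_\infty,\qquad t\ge1 .
$$
Since $p\ge d$, the It\^o--Krylov formula \cite[Section 2.10]{Kr80} applies to $v$. It gives
$$
|v(x)-\e^{-\lambda t}\E v(Y_t)|\le t\|h\|_\infty .
$$
Using this at the times $t$ and $t+1$, we obtain
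$$
|1-\e^{-\lambda}|\,|v(x)|\le ct^{-\beta}\|v\|_\infty+(2t+1)\|h\|_\infty .
$$
The factor $|1-\e^{-\lambda}|$ is bounded below on $|\lambda|=1$. Choosing $t$ large, we get $\|v\|_\infty\lesssim\|h\|_\infty$, and hence $\|u\|_\infty\lesssim\|f\|_{\bL^p}$. The claim now follows from $(1-L)u=f+(1-\lambda)u$ and Step 1.

\step3 The method of continuity gives invertibility on the closed right half of the unit circle. A Neumann series extends it to a slightly larger arc.
\end{proof}

\section{Heat kernels: uniform estimates and $\alpha$-continuity}\label{s:4}

In this section we assume $(\mathbf H_\sigma)$ and $|b|\le M$, where $M\ge1$. Unless stated otherwise, constants depend only on $d$, $\kappa$ and $r_0$. We keep track of the dependence on $M$, since it is needed for unbounded drifts.

\subsection{$\alpha$-stability of resolvents}
Let $\varpi$ be a relaxed coefficient whose mean satisfies $(\mathbf H_\sigma)$ with $r_0/3$ in place of $r_0$. Put $\sL^\varpi_\alpha:=\Lambda^\varpi_\alpha+b\cdot\nabla$.

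\begin{proposition}\label{p:res}
There are $\eps_1=\eps_1(d,\kappa)\in(0,\frac14]$ and $C_0\ge1$ such that the following holds, with $\lambda_M:=C_0M^3$. If $\eps\in[0,\eps_1]$, $|\lambda|\ge\lambda_M$ and $|\arg\lambda|\le\frac\pi2+\theta$, then $\lambda-\sL_\alpha^\varpi:\bH^\alpha\to\bL^p$ is invertible. Its inverse $R_\alpha(\lambda)$ satisfies
\begin{equation}\label{res1}
\|R_\alpha(\lambda)f\|_\infty\lesssim|\lambda|^{-1}\min\big\{\|f\|_\infty,\ |\lambda|^{d/(\alpha p)}\|f\|_{\bL^p}\big\}.
\end{equation}
Moreover, there are operators $R'(\lambda)$ on $C_b$, continuous in $\lambda$, such that in the operator norm of $C_b$,
\begin{equation}\label{res2}
\|R'(\lambda)\|\lesssim\frac{\ell(|\lambda|)}{|\lambda|},\qquad\|R_\alpha(\lambda)-R_2(\lambda)-\eps R'(\lambda)\|\lesssim\frac{\eps^2\ell(|\lambda|)^2}{|\lambda|}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\zeta:=\lambda/|\lambda|$.

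\step1 Let $\widetilde\varpi$ be a relaxed coefficient whose mean $\widetilde a$ satisfies \eqref{unit}, and let $\widetilde b$ be bounded. For complex $\alpha$ and $s$, consider the operator
$$
\mathcal T(\alpha,s):=\big(\zeta-s\Lambda_\alpha^{\widetilde\varpi}-\widetilde b\cdot\nabla\big)G_\alpha\qquad\text{on }\bL^p .
$$
By Lemma \ref{l:hol} it is holomorphic in $(\alpha,s)$. For $|\alpha-2|\le\frac14$, the same lemma and Cauchy's inequality give
$$
\big\|\mathcal T(\alpha,s)-(\zeta-\widetilde a:\nabla^2)G_2\big\|\le c(d,\kappa)\big(|\alpha-2|+|s-1|+\|\widetilde b\|_\infty\big).
$$
By Lemma \ref{l:gauss} there is $\eps_1(d,\kappa)\le\frac14$ with the following property. Whenever $|\alpha-2|$, $|s-1|$ and $\|\widetilde b\|_\infty$ are at most $\eps_1$, the operator $\mathcal T(\alpha,s)$ is invertible, and
\begin{equation}\label{key}
G_\alpha\mathcal T(\alpha,s)^{-1}:\bL^p\to C_b\quad\text{is holomorphic and uniformly bounded.}
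\end{equation}

\step2 Write $u_r:=u(r\,\cdot)$ and $\varpi^r_x:=\varpi_{rx}$. Take $C_0:=\eps_1^{-3}+(3r_*/r_0)^2$. Then the mean of $\varpi^r$ satisfies \eqref{unit} whenever $r\le|\lambda|^{-1/2}$.

Let $\eps\in[0,\eps_1]$ and $r:=|\lambda|^{-1/\alpha}$. By \eqref{scal}, the equation $(\lambda-\sL^\varpi_\alpha)u=f$ is equivalent to
$$
\big(\zeta-\Lambda_\alpha^{\varpi^r}-r^{\alpha-1}b_r\cdot\nabla\big)u_r=|\lambda|^{-1}f_r .
$$
Here $r^{\alpha-1}M\le|\lambda|^{-1/3}M\le\eps_1$. So Step 1, with $s=1$, gives invertibility and $\|u\|_\infty\lesssim|\lambda|^{-1}\|f_r\|_{\bL^p}$. This implies \eqref{res1}.

\step3 Now take $r:=|\lambda|^{-1/2}$, which does not depend on $\alpha$. The same equation is equivalent to
$$
\big(\zeta-r^{\eps}\Lambda_\alpha^{\varpi^r}-rb_r\cdot\nabla\big)u_r=|\lambda|^{-1}f_r .
$$
If $\eps$ is complex and $|\eps|\le\eps_1/\ell(|\lambda|)$, then $|r^\eps-1|\le\eps_1$. By \eqref{key} with $s=r^\eps$, the map $\eps\mapsto R_{2-\eps}(\lambda)$ extends holomorphically to this disc as an operator on $C_b$, with norm at most $c/|\lambda|$.

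Let $R'(\lambda)$ be its derivative at $\eps=0$. Cauchy's inequalities give the first bound in \eqref{res2}, and also the second when $\eps\le\eps_1/(2\ell(|\lambda|))$. For larger real $\eps$, the second bound follows from the first and \eqref{res1}. Finally, \eqref{res2} shows that $R'$ is a locally uniform limit of continuous functions of $\lambda$.
\end{proof}

\subsection{Identification of weak solutions}
From now on, $R_\alpha(\lambda)$ refers to $\varpi_x=\delta_{a(x)}$, and $\eps\in[0,\eps_1]$. In the next proof we mollify the occupation measure and average the coefficients against it, a device due to Krylov \cite{Kr85}.

\begin{proposition}\label{p:wp}
The martingale problem for $\sL_\alpha$ is well posed. Its solution is the weak limit of the solutions with mollified coefficients. For real $\lambda\ge\lambda_M$ and $f\in C_b$,
\begin{equation}\label{lap}
\int_0^\infty\e^{-\lambda t}P_t^{(\alpha)}f(x)\,\dif t=R_\alpha(\lambda)f(x).
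\end{equation}
\end{proposition}

\begin{proof}
Let $X$ be any solution, with any initial law. Define $\Pi(f):=\E\int_0^\infty\e^{-\lambda t}f(X_t)\dif t$. Then
\begin{equation}\label{dyn}
\Pi\big((\lambda-\sL_\alpha)v\big)=\E v(X_0),\qquad v\in C_b^\infty .
\end{equation}

\step1 Let $\eta\le r_0/3$ and $\Pi_\eta:=\rho_\eta*\Pi$. At the points $y$ where $\Pi_\eta(y)>0$, define
$$
\varpi_y:=\frac{\int\delta_{a(z)}\,\rho_\eta(y-z)\Pi(\dif z)}{\Pi_\eta(y)},\qquad b^\eta(y):=\frac{\int b(z)\rho_\eta(y-z)\Pi(\dif z)}{\Pi_\eta(y)}.
$$
Elsewhere put $\varpi_y:=\delta_{a(y)}$ and $b^\eta(y):=0$. The mean of $\varpi_y$ is an average of values of $a$ within distance $\eta$ of $y$. Hence it satisfies $(\mathbf H_\sigma)$ with $r_0/3$. Also $|b^\eta|\le M$.

Given $f\in C_b$, let $u\in\bH^\alpha$ solve $(\lambda-\Lambda^\varpi_\alpha-b^\eta\cdot\nabla)u=f$. Take $v=\rho_\eta*u$ in \eqref{dyn}. By Fubini's theorem, which is justified by Lemma \ref{l:hol}(ii), we get
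$$
\int f\,\Pi_\eta\,\dif y=\E(\rho_\eta*u)(X_0).
$$
Now use \eqref{res1} and let $\eta\to0$. This gives $|\Pi(f)|\le c_\lambda\|f\|_{\bL^p}$. Thus $\Pi$ has a density, and
\begin{equation}\label{kry}
\sum_j\|\Pi\|_{L^{p'}(Q_j)}\le c_\lambda .
\end{equation}

\step2 Let $u:=R_\alpha(\lambda)f$. By Lemma \ref{l:hol}, the functions $(\lambda-\sL_\alpha)(\rho_\eta*u)$ are bounded in $\bL^p$ and converge to $f$ in $L^p_{\rm loc}$. Hence \eqref{dyn} and \eqref{kry} give $\Pi(f)=\E u(X_0)$. This determines the one-dimensional marginals of $X$. Uniqueness in law and the strong Markov property follow from \cite[Theorem 4.4.2]{EK}, and \eqref{lap} holds.

\step3 It remains to prove existence. Let $X^n$ solve the SDE with the Lipschitz coefficients $\sqrt{\rho_{1/n}*a}$ and $\rho_{1/n}*b$, and let $\sL^n$ be its generator. These coefficients satisfy our assumptions with the same constants. So the laws of $X^n$ are tight, and \eqref{kry} holds for every $X^n$ and for every limit point.

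For $v\in C_c^\infty$, the functions $\sL^nv$ are continuous, uniformly bounded, and converge a.e.\ to $\sL_\alpha v$. In the martingale identity for $X^n$, replace $\sL^nv$ by $\sL^kv$ and let $n\to\infty$. Then replace $\sL^kv$ by $\sL_\alpha v$. By \eqref{kry} and tightness, both errors tend to $0$ as $k\to\infty$. Thus every limit point solves the martingale problem.
\end{proof}

\subsection{$\alpha$-continuity of heat kernels}

\begin{proposition}\label{p:exp}
For $t>0$, the operator $P_t^{(\alpha)}$ maps $C_b$ to $C_b$, and $P^{(\alpha)}_t(x,\cdot)$ has a density. There are signed measures $D_t(x,\cdot)$ such that for $t\in(0,T]$ and $x\in\R^d$,
\begin{equation}\label{exp}
\big\|P^{(\alpha)}_t(x,\cdot)-P^{(2)}_t(x,\cdot)-\eps D_t(x,\cdot)\big\|_\var\le c(T,d,\kappa,r_0)\,M^8\big(\eps\ell(t)\big)^2 .
\end{equation}
\end{proposition}

\begin{proof}
For $r\ge\lambda_M$, let $\Gamma_r$ be the contour made of the arc $\{|\lambda|=r,\ |\arg\lambda|\le\frac\pi2+\theta\}$ and the two rays $\{|\lambda|\ge r,\ \arg\lambda=\pm(\frac\pi2+\theta)\}$, oriented upwards. The resolvent is holomorphic in $\lambda$ and satisfies \eqref{res1}. Hence the right side of
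\begin{equation}\label{cont}
P^{(\alpha)}_tf(x)=\frac1{2\pi i}\int_{\Gamma_r}\e^{\lambda t}R_\alpha(\lambda)f(x)\,\dif\lambda,\qquad f\in C_b,
\end{equation}
does not depend on $r$, is continuous in $(t,x)$ for $t>0$, and has Laplace transform $R_\alpha(\cdot)f(x)$. The left side is right-continuous in $t$. So \eqref{lap} proves \eqref{cont}. By \eqref{res1} we also have $|P_t^{(\alpha)}f(x)|\le c_{t,M}\|f\|_{\bL^p}$, which gives the density.

Suppose first that $t\le1/\lambda_M$. Take $r=1/t$, and define $D_t$ by \eqref{cont} with $R'$ in place of $R_\alpha$. For $k=1,2$ we have $\int_{\Gamma_{1/t}}|\e^{\lambda t}|\ell(|\lambda|)^k|\lambda|^{-1}|\dif\lambda|\lesssim\ell(t)^k$. Thus \eqref{res2} gives, in the operator norm of $C_b$,
\begin{equation}\label{short}
\|D_t\|\lesssim\ell(t),\qquad\|P_t^{(\alpha)}-P^{(2)}_t-\eps D_t\|\lesssim(\eps\ell(t))^2 .
\end{equation}
It follows that $\|P_t^{(\alpha)}-P_t^{(2)}\|\lesssim\eps\ell(t)$, since this is trivial when $\eps\ell(t)\ge1$.

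Now let $1/\lambda_M<t\le T$. Put $n:=\lceil t\lambda_M\rceil$ and $h:=t/n$. Then $n\lesssim M^3$ and $\ell(h)\lesssim M$. Write
\begin{equation}\label{tel}
P^{(\alpha)}_t-P^{(2)}_t=\sum_{k=0}^{n-1}P^{(\alpha)}_{kh}\big(P_h^{(\alpha)}-P_h^{(2)}\big)P^{(2)}_{(n-1-k)h},
\end{equation}
and set $D_t:=\sum_kP^{(2)}_{kh}D_hP^{(2)}_{(n-1-k)h}$. Markov operators are contractions, so replacing $P^{(\alpha)}_{kh}$ by $P^{(2)}_{kh}$ in \eqref{tel} costs at most $cn^2(\eps\ell(h))^2$. Replacing the middle factor by $\eps D_h$ then costs at most $cn(\eps\ell(h))^2$. This proves \eqref{exp} in the dual norm of $C_b$. In particular, $D_t(x,\cdot)$ is a norm limit of signed measures, so it is a signed measure.
\end{proof}

\section{Densities of SDEs: Proof of Theorem \ref{th:1}}\label{s:5}

Fix $\alpha_0\in[2-\eps_1,2)$ with $\alpha_0>q$. Put $\eps_0:=2-\alpha_0$ and $\delta_0:=\alpha_0-q$. Throughout this section, $\alpha\in[\alpha_0,2]$.

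\subsection{Tail estimates}
For $k\ge3$ and $R\ge1$, define
$$
W_{k,R}(x):=\jb x^k\big(R^2+\jb x^2\big)^{(q-k)/2}\asymp\min\big\{\jb x^kR^{q-k},\,V(x)\big\}.
$$
These functions separate the light part of the tail from the heavy part, which carries a factor $\eps$. Let $\tau_R:=\inf\{t:|X_t|\ge R\}$.

\begin{lemma}\label{l:lyap}
Let $a$ be $\cA$-valued and assume $(\mathbf H_b)$. Then every weak solution started at $x$ satisfies, for $t\le T$,
\begin{equation}\label{exit}
\E V(X_t)\lesssim V(x),\qquad\E\big[V(X_t);\tau_R\le t\big]\lesssim\jb x^kR^{q-k}+\eps R^{-\delta_0}.
\end{equation}
If $(\mathbf H_b^{\rm diss})$ also holds, then for all $t\ge0$,
\begin{equation}\label{diss}
\E W_{k,R}(X_t)\le\e^{-t/c}\,W_{k,R}(x)+c\big(R^{q-k}+\eps R^{-\delta_0}\big).
\end{equation}
The constants may depend on $k$, but not on $R$ or $\alpha$.
\end{lemma}

\begin{proof}
Write $W:=W_{k,R}$. The logarithmic derivative of $W$ with respect to $\log\jb x$ lies in $[q,k]$. Hence $b\cdot\nabla W=\vartheta W\,x\cdot b/\jb x^2$ with $\vartheta=\vartheta(x)\in[q,k]$. Also $|\nabla^2W|\lesssim W\jb x^{-2}$.

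By Taylor's formula, the jumps with $|z|\le\jb x/(2\sqrt\kappa)$ contribute at most $cW(x)\jb x^{-\alpha}$ to $\Lambda_{\alpha,A}W(x)$. The same bound holds for $\Lambda_{2,A}W$. For the other jumps we have $\jb{x\pm\sqrt Az}\lesssim|z|$, so they contribute at most
$$
c\eps\int_0^\infty\min\{r^kR^{q-k},r^q\}\,r^{-1-\alpha}\dif r\lesssim\eps R^{q-\alpha}\le\eps R^{-\delta_0}.
$$
Therefore $\sL_\alpha W\le cW+c\eps R^{-\delta_0}$. Under $(\mathbf H_b^{\rm diss})$ we get
$$
\sL_\alpha W\le-W/c+c(R^{q-k}+\eps R^{-\delta_0}),
$$
because $W\lesssim R^{q-k}$ on each fixed ball. It\^o's formula and Fatou's lemma now give \eqref{diss}.

Since $W_{k,1}\asymp V$, we also get $\E[V(X_t)\mid\mathscr F_\tau]\lesssim V(X_\tau)$ for stopping times $\tau\le t$. Finally, $V\lesssim W$ outside $B_R$. Hence
$$
\E[V(X_t);\tau_R\le t]\lesssim\E W(X_{t\wedge\tau_R})\lesssim W(x)+\eps R^{-\delta_0}.\qedhere
$$
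\end{proof}

\subsection{Proof of Theorem \ref{th:1}(i) and (ii)}
Let $b^R:=b1_{B_{2R}}$. It satisfies $(\mathbf H_b)$, and $|b^R|\lesssim R^m$. Denote the corresponding transition function by $P_t^{(\alpha),R}$.

By localization of martingale problems \cite[Section 4.6]{EK}, the solutions with drifts $b^R$ are consistent up to the times $\tau_R$, and any solution with drift $b$ agrees with them in law up to these times. By \eqref{exit} there is no explosion. So \eqref{sde} is well posed and its solution is strong Markov. Moreover, $P^{(\alpha),R}_t(x,\cdot)\to P^{(\alpha)}_t(x,\cdot)$ in total variation, locally uniformly in $x$. Hence $P_t^{(\alpha)}$ maps $C_b$ to $C_b$ and has a density. This proves (i).

For (ii), fix $t\le T$ and $x$, and write $\ell:=\ell(t)$. Define
$$
\Phi(\eps):=P_t^{(2-\eps)}(x,\cdot),\qquad\Phi_R(\eps):=1_{B_R}\,P_t^{(2-\eps),R}(x,\cdot).
$$
Put $n:=8m+2$ and $N:=4n+q$. By Proposition \ref{p:exp} there is a signed measure $\Xi^R$ such that
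$$
\|\Phi_R(\eps)-\Phi_R(0)-\eps\Xi^R\|_V\lesssim(\eps\ell)^2R^n .
$$
By \eqref{exit} with $k=N$, applied to both $b$ and $b^R$,
$$
\|\Phi(\eps)-\Phi_R(\eps)\|_V\lesssim\jb x^NR^{-4n}+\eps R^{-\delta_0}.
$$
So the difference quotient $Q(\eps):=(\Phi(\eps)-\Phi(0))/\eps$ satisfies
\begin{equation}\label{quot}
\|Q(\eps)-\Xi^R\|_V\lesssim\jb x^N\big(\eps\ell^2R^n+\eps^{-1}R^{-4n}+R^{-\delta_0}\big).
\end{equation}
Let $\eps\ell\le\eps_0$. Take $R:=(\eps\ell)^{-1/(2n)}$ and $\delta:=\delta_0/(2n)\le\frac12$. Applying \eqref{quot} with this $R$ to $\eps$ and to any $\eps'\in[\eps/2,\eps]$, we get
$$
\|Q(\eps)-Q(\eps')\|_V\lesssim\jb x^N\ell\,(\eps\ell)^\delta .
$$
Summing over dyadic scales, we see that $Q(\eps)$ converges as $\eps\to0$ to a signed measure $\Xi_{t,x}$, and that
$$
\|Q(\eps)-\Xi_{t,x}\|_V\lesssim\jb x^N\ell\,(\eps\ell)^\delta .
$$
At $\eps=\eps_0/\ell$, the first bound in \eqref{exit} gives $\|Q(\eps)\|_V\lesssim\ell V(x)$. Therefore
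\begin{equation}\label{Xi}
\|\Xi_{t,x}\|_V\lesssim\ell(t)\jb x^N .
\end{equation}
This proves \eqref{m1} and \eqref{m2} when $\eps\ell\le\eps_0$. When $\eps\ell>\eps_0$, both follow directly from \eqref{exit} and \eqref{Xi}.\qed

\subsection{Proof of Theorem \ref{th:1}(iii)}
The reason is that the stable tail is polynomial, while the Gaussian solution has moments of all orders.

\begin{lemma}\label{l:low}
There is $c_2=c_2(\Theta)\in(0,1)$ such that for $R\ge1$, $h:=c_2R^{-m}$ and $|y|\le R/2$,
$$
P_h^{(\alpha)}(y,B_R^c)\gtrsim\eps R^{-m-2}.
$$
\end{lemma}

\begin{proof}
Let $|z|\le5R$. Apply Dynkin's formula to a smooth cutoff of $B_{R/2}(z)$, whose image under $\sL_\alpha$ is bounded by $cR^m$. For small $c_2$ this gives
\begin{equation}\label{stay}
\bP_z\Big(\sup_{s\le h}|X_s-z|<R/2\Big)\ge\tfrac12 .
\end{equation}
Let $F:=\{2R\le|z|\le5R\}$, and let $\tau$ be the hitting time of $F$. Take a smooth $\varphi$ with $0\le\varphi\le1$, supported in $F$ and equal to $1$ on $\{3R\le|z|\le4R\}$. Then $\sL_\alpha\varphi\ge0$ outside $F$, and $\sL_\alpha\varphi\gtrsim\eps R^{-2}$ on $B_R$. By Dynkin's formula and \eqref{stay},
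$$
\bP_y(\tau\le h)\ge\E_y\varphi(X_{\tau\wedge h})\gtrsim\eps R^{-2}h .
$$
The strong Markov property at $\tau$, together with \eqref{stay}, completes the proof.
\end{proof}

Suppose that $\Xi_{t,x}=0$. Take $R:=\eps^{-\delta/(2m+4)}$, and let $h$ be as in Lemma \ref{l:low}. For small $\eps$ we have $h<t$, and $P^{(\alpha)}_{t-h}(x,B_{R/2})\ge\frac12$ by \eqref{exit}. Lemma \ref{l:low} then gives $P_t^{(\alpha)}(x,B_R^c)\gtrsim\eps^{1+\delta/2}$. On the other hand, \eqref{exit} for the Gaussian equation, with $k$ large, gives $P^{(2)}_t(x,B_R^c)=O(\eps^2)$. This contradicts \eqref{m2} as $\eps\to0$.\qed

\section{Optimal convergence rate: Proof of Theorem \ref{th:2}}\label{s:6}

Constants in this section depend on $\Theta$ and $c_0$. Invariant probability measures exist, by the Feller property, \eqref{diss} and the Krylov--Bogoliubov argument. Let $\mu^{(\alpha)}$ be any of them. Integrating $P_t^{(\alpha)}(W_{k,R}\wedge j)$ against $\mu^{(\alpha)}$, using \eqref{diss}, and letting $t\to\infty$ and then $j\to\infty$, we get
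\begin{equation}\label{tail}
\mu^{(\alpha)}(W_{k,R})\le c_k\big(R^{q-k}+\eps R^{-\delta_0}\big).
\end{equation}
In particular, $\mu^{(2)}$ has bounded moments of all orders.

\begin{lemma}[Contraction property]\label{l:harris}
If $\mu$ is a signed measure of total mass zero, then $\|\mu P_t^{(2)}\|_V\le c\,\e^{-t/c}\|\mu\|_V$.
\end{lemma}

\begin{proof}
For smooth bounded coefficients, the parabolic Harnack inequality \cite{KS} gives
$$
P^{(2)}_1(y,\cdot)\ge c_R\,P^{(2)}_{1/2}(0,\cdot),\qquad|y|\le R .
$$
Here $c_R>0$ depends only on $d$, $\kappa$, $R$ and the bound for $b$ on $B_{2R+2}$. This inequality survives the weak limit in Proposition \ref{p:wp} and the removal of the cutoff on $b$. Together with \eqref{diss} for $W_{3,1}\asymp V$, it verifies the hypotheses of Harris's theorem \cite{HM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
\step1 For $h\in[1,2]$, the estimates \eqref{m1} and \eqref{exit} give
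\begin{equation}\label{one}
\big\|P^{(\alpha)}_h(y,\cdot)-P_h^{(2)}(y,\cdot)\big\|_V\lesssim\min\{\eps\jb y^N,V(y)\}\lesssim W_{N,R}(y),
\end{equation}
where $R$ is defined by $R^{q-N}=\eps$. By \eqref{diss}, $P_s^{(\alpha)}W_{N,R}(x)\lesssim\eps\jb x^N$ for all $s\ge0$. For $t\ge1$, use the identity \eqref{tel} with $n=\lfloor t\rfloor$ and $h=t/n$. Lemma \ref{l:harris} and \eqref{one} then give \eqref{m3}.

\step2 Let $D:=P_1^{(\alpha)}-P_1^{(2)}$ and $Z:=\sum_{n\ge0}P_n^{(2)}$. By Lemma \ref{l:harris}, $Z$ is bounded for $\|\cdot\|_V$ on measures of mass zero. Invariance gives
$$
\mu^{(\alpha)}-\mu^{(2)}=(\mu^{(\alpha)}-\mu^{(2)})P_1^{(2)}+\mu^{(\alpha)}D .
$$
Iterating, we find
\begin{equation}\label{Z}
\mu^{(\alpha)}-\mu^{(2)}=\big(\mu^{(\alpha)}D\big)Z .
\end{equation}
By \eqref{one} and \eqref{tail}, $\|\mu^{(\alpha)}D\|_V\lesssim\eps$. This proves \eqref{m4} for every invariant $\mu^{(\alpha)}$.

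If there were two invariant probability measures, the normalized positive and negative parts of their difference would be mutually singular invariant probability measures. By \eqref{m4}, this is impossible for small $\eps$. This fixes $\alpha_1$.

\step3 Put $\overline\Xi:=\int\Xi_{1,x}\,\mu^{(2)}(\dif x)$ and $\Xi_\infty:=\overline\Xi Z$. These are well defined by \eqref{Xi}, as each $\Xi_{1,x}$ has mass zero. For $R\ge1$ we have
\begin{align*}
\mu^{(\alpha)}D-\eps\overline\Xi={}&\int_{B_R}\big(D(x,\cdot)-\eps\Xi_{1,x}\big)\mu^{(\alpha)}(\dif x)+\eps\int_{B_R}\Xi_{1,x}\,(\mu^{(\alpha)}-\mu^{(2)})(\dif x)\\
&+\int_{B_R^c}D(x,\cdot)\,\mu^{(\alpha)}(\dif x)-\eps\int_{B_R^c}\Xi_{1,x}\,\mu^{(2)}(\dif x).
\end{align*}
By \eqref{m2}, \eqref{Xi}, \eqref{m4} and \eqref{tail}, the four terms have $V$-norms at most a constant times
$$
\eps^{1+\delta}R^N,\qquad\eps^2R^N,\qquad R^{q-k}+\eps R^{-\delta_0},\qquad\eps R^{-1},
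$$
respectively. Take $R:=\eps^{-\delta/(2N)}$, and take $k$ so large that $R^{q-k}\le\eps^2$. Then \eqref{Z} gives \eqref{m5}.

\step4 Suppose that $\Xi_\infty=0$, and take $R:=\eps^{-\delta'/(2m+4)}$. Invariance, \eqref{tail} and Lemma \ref{l:low} give $\mu^{(\alpha)}(B_R^c)\gtrsim\eps^{1+\delta'/2}$ for small $\eps$. But $\mu^{(2)}(B_R^c)$ decays faster than any power of $\eps$. This contradicts \eqref{m5}.
\end{proof}

\section{Instability in higher dimensions: Proof of Theorem \ref{th:3}}\label{s:7}

Let $d\ge3$ and $\kappa=\kappa_*=400$. Fix $\alpha\in(2-10^{-4},2)$. The index $\beta$ ranges over $\{\alpha,2\}$.

A \emph{medium} is a smooth map $\Sigma={\rm diag}(\Sigma_1,\dots,\Sigma_d)$ on $\T^d=\R^d/\mathbb Z^d$ with $1\le\Sigma_i\le\kappa_*$ for all $i$, and $\Sigma_i=1$ for $i\ge4$. Let $\cI_\beta(\Sigma)$ be the set of probability measures $\pi$ on $\T^d$ such that
$$
\int\Lambda_{\beta,\Sigma(y)}\chi(y)\,\pi(\dif y)=0\qquad\text{for all }\chi\in C^\infty(\T^d).
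$$

\subsection{Fast oscillations}
In the next lemma, either $E=\T^d$ and $b=0$, or $E=\R^d$ and $b(x)=-x$.

\begin{lemma}\label{l:two}
Let $\Sigma$ be a medium and $f\in C(\T^d)$. Suppose that $l_-\le\pi(f)\le l_+$ for all $\pi\in\cI_\beta(\Sigma)$. Let $0\le\varphi\in C_c^\infty(E)$ and $\eta>0$. Then for all sufficiently large integers $j$,
$$
l_-\mu(\varphi)-\eta\le\mu\big(\varphi f(j\,\cdot)\big)\le l_+\mu(\varphi)+\eta .
$$
This holds simultaneously for all Borel $a:E\to\cA$ with $a=\Sigma(j\,\cdot)$ on ${\rm supp}\,\varphi$, and all probability measures $\mu$ on $E$ such that $|\mu(\sL_\beta u)|\le2\|u\|_\infty$ for every $u\in C_c^\infty(E)$.
\end{lemma}

\begin{proof}
Let $\chi\in C^\infty(\T^d)$ and $\chi_j:=\chi(j\,\cdot)$. For $A\in\cA$ we have
$$
\Lambda_{\beta,A}(\varphi\chi_j)=\varphi\Lambda_{\beta,A}\chi_j+\chi_j\Lambda_{\beta,A}\varphi+\Gamma_A(\varphi,\chi_j),
$$
where $\Gamma_A$ is the carr\'e du champ. By the Cauchy--Schwarz inequality and scaling, $|\Gamma_A(\varphi,\chi_j)|\lesssim j^{\beta/2}$. The drift term is $O(j)$. Since $\beta>1$, it follows that
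$$
\sL_\beta\big(j^{-\beta}\varphi\chi_j\big)(x)=\varphi(x)\,\big(\Lambda_{\beta,\Sigma(jx)}\chi\big)(jx)+o(1),
$$
uniformly in $x$ and in $a$.

Now take any sequence of admissible $(a,\mu)$ with $j\to\infty$, and push $\varphi\mu$ forward by $x\mapsto jx$ mod $\mathbb Z^d$. By the last display, every weak limit point is zero or a positive multiple of an element of $\cI_\beta(\Sigma)$. The lemma follows by compactness.
\end{proof}

\subsection{Lamination}
Call a pair $(A^\alpha,A^2)$ of vectors in $[1,\kappa_*]^3$ \emph{attainable} if for every $\eta>0$ there is one medium $\Sigma$ such that
$$
\big|\pi(\Sigma_i^{\beta/2})-A_i^\beta\big|\le\eta\qquad\text{for }i=1,2,3,\quad\beta\in\{\alpha,2\},\quad\pi\in\cI_\beta(\Sigma).
$$
A constant medium with entries $e_1,e_2,e_3$ attains $A_i^\beta=e_i^{\beta/2}$. Attainability is preserved when the three coordinates are permuted. We write $A\sim B$ if two vectors are proportional.

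\begin{lemma}\label{l:lam}
Let $(A^\beta)_\beta$ and $(B^\beta)_\beta$ be attainable, $n\in\{1,2,3\}$ and $\vartheta\in(0,1)$. Then there is an attainable pair $(C^\beta)_\beta$ with
$$
C^\beta\sim\vartheta\frac{A^\beta}{A_n^\beta}+(1-\vartheta)\frac{B^\beta}{B^\beta_n},\qquad\beta\in\{\alpha,2\}.
$$
\end{lemma}

\begin{proof}
Let $\Sigma'$ and $\Sigma''$ attain the two pairs with accuracy $\eta$. Choose disjoint closed arcs $I,J\subset\T$ of lengths $\vartheta-\eta$ and $1-\vartheta-\eta$. Choose a smooth $\zeta:\T\to[0,1]$ with $\zeta=1$ on $I$ and $\zeta=0$ on $J$. For a large integer $j$, put
$$
\Sigma(x):=\zeta(x_n)\Sigma'(jx)+(1-\zeta(x_n))\Sigma''(jx).
$$
Let $\pi\in\cI_\beta(\Sigma)$. For $g\in C^\infty(\T)$ we have
$$
\Lambda_{\beta,\Sigma(x)}[g(x_n)]=-\Sigma_n(x)^{\beta/2}\,\big((-\partial^2)^{\beta/2}g\big)(x_n).
$$
The range of $(-\partial^2)^{\beta/2}$ consists of all smooth functions of mean zero. Hence the image of $\Sigma_n^{\beta/2}\pi$ under $x\mapsto x_n$ is $w$ times Lebesgue measure, for some $w\in[1,\kappa_*]$.

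Take smooth functions $\varphi_I,\varphi_J$ of $x_n$ with values in $[0,1]$, supported in $I$ and $J$, and with integrals at least $\vartheta-2\eta$ and $1-\vartheta-2\eta$. Then $\pi(1-\varphi_I-\varphi_J)\le4\kappa_*\eta$. If $j$ is large, Lemma \ref{l:two} gives, for both values of $\beta$ and all $\pi$,
$$
\pi(\varphi_I\Sigma_i^{\beta/2})=A_i^\beta\,\pi(\varphi_I)+O(\eta),\qquad\pi(\varphi_J\Sigma_i^{\beta/2})=B_i^\beta\,\pi(\varphi_J)+O(\eta).
$$
For $i=n$, the left sides equal $w\vartheta+O(\eta)$ and $w(1-\vartheta)+O(\eta)$. This determines $\pi(\varphi_I)$ and $\pi(\varphi_J)$ up to $O(\eta)$. Consequently,
$$
1=w\Big(\frac\vartheta{A_n^\beta}+\frac{1-\vartheta}{B^\beta_n}\Big)+O(\eta),\qquad\pi(\Sigma_i^{\beta/2})=w\Big(\frac{\vartheta A_i^\beta}{A^\beta_n}+\frac{(1-\vartheta)B_i^\beta}{B^\beta_n}\Big)+O(\eta).
$$
As $\eta$ is arbitrary, the lemma follows.
\end{proof}

We call this operation lamination in direction $n$ with fractions $\vartheta$ and $1-\vartheta$.

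\subsection{The amplifier}

\begin{proposition}\label{p:amp}
There is a medium $\Sigma$ such that $f:=\Sigma_1-\Sigma_2$ satisfies $\pi(f)\ge\frac34$ for all $\pi\in\cI_\alpha(\Sigma)$, and $\pi(f)\le\frac14$ for all $\pi\in\cI_2(\Sigma)$.
\end{proposition}

\begin{proof}
We write attainable vectors as $A^\beta\sim(x_\beta,1,s_\beta)$, and regard $x_\beta-1$ as a signal.

\step1 We first create a signal. Laminate the constant media $(2,1,1)$ and $(2,3,1)$ in direction $3$ with equal fractions. The result is
$$
A^\beta\sim\Big(2^{\beta/2},\ \tfrac12(1+3^{\beta/2}),\ 1\Big).
$$
Thus $x_2=1$. By strict concavity of $t\mapsto t^{\alpha/2}$, we have $1<x_\alpha\le2$. Also $s_\alpha\le1$.

\step2 We next amplify the signal. Let $A\sim(x,1,s)$ be attainable, where the index $\beta$ is omitted. Put $K:=\kappa_*^{\beta/2}\ge200$. Laminate $A$ with the constant medium $(1,1,\kappa_*)$ in direction $1$, with fractions $\frac34$ and $\frac14$. Do the same with the permuted vector $(1,x,s)$. We obtain vectors proportional to $(1,u,v)$ and $(1,u',v')$, where
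$$
u=\frac{3/x+1}4,\qquad v=\frac{3s/x+K}4,\qquad u'=\frac{3x+1}4,\qquad v'=\frac{3s+K}4 .
$$
Now laminate $(1,u,v)$ and the permuted vector $(v',u',1)$ in direction $2$, with equal fractions. The result is proportional to
$$
\big(u'+v'u,\ \ 2uu',\ \ vu'+u\big).
$$
After a permutation, it is proportional to $(x^+,1,s^+)$, where
$$
x^+=\frac{vu'+u}{u'+v'u},\qquad s^+=\frac{2uu'}{u'+v'u}.
$$
Using the identity $(vu'+u)-(u'+v'u)=(v'-1)(u'-u)-(v'-v)u'$, we find
\begin{equation}\label{gain}
x^+-1=(x-1)\,\frac{3\big[(v'-1)(x+1)-su'\big]}{4xu'+v'(x+3)} .
\end{equation}
In particular, $x=1$ implies $x^+=1$.

Suppose now that $1<x\le2$ and $s\le1$. Then $su'\le x+1$, $4xu'\le4(x+3)$ and $v'\ge50$. So the fraction in \eqref{gain} is at least
$$
\frac{3(x+1)}{x+3}\cdot\frac{v'-2}{v'+4}\ge\frac32\cdot\frac{48}{54}=\frac43 .
$$
Also $s^+\le2u'/v'\le1$.

\step3 Start from Step 1 and repeat Step 2. At every stage $x_2=1$, while $x_\alpha-1$ is multiplied by at least $\frac43$ as long as $x_\alpha\le2$. After finitely many stages we reach an attainable pair with
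$$
A_1^2=A_2^2,\qquad A^\alpha_1-A_2^\alpha>A_2^\alpha\ge1 .
$$
Let $\Sigma$ attain it with accuracy $\frac1{16}$. Then $\pi(f)\le\frac18$ for $\pi\in\cI_2(\Sigma)$. For $1\le t\le\kappa_*$ we have $0\le t-t^{\alpha/2}\le\frac\eps2\kappa_*\log\kappa_*\le\frac18$. Hence $\pi(f)\ge1-\frac18-\frac18$ for $\pi\in\cI_\alpha(\Sigma)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:3}}
Let $U$ be an open ball. Choose $\varphi,\zeta\in C_c^\infty(U)$ with values in $[0,1]$, such that $\varphi=1$ on the concentric ball of half the radius and $\zeta=1$ on ${\rm supp}\,\varphi$. For a solution $X^{(\beta)}$ as in the theorem, put
$$
\mu_\beta:=\int_1^2{\rm Law}(X_t^{(\beta)})\,\dif t .
$$
Dynkin's formula gives $|\mu_\beta(\sL_\beta u)|\le2\|u\|_\infty$ for $u\in C_c^\infty$. Also $\mathcal D\ge\|\mu_\alpha-\mu_2\|_\var$.

We claim that $\mu_2(\varphi)\ge c_U>0$, where $c_U$ depends only on $U$ and $d$, for every $\cA$-valued $a$. Indeed,
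$$
X^{(2)}_t=\e^{-t}X^{(2)}_0+\int_0^t\e^{s-t}\sigma(X^{(2)}_s)\,\dif L^{(2)}_s .
$$
Letting $t\to\infty$ shows that a stationary law gives mass at least $\frac12$ to a ball whose radius depends only on $d$. In both cases the claim now follows from the support theorem for uniformly nondegenerate It\^o processes \cite[Section I.8]{Bas}.

Take $\Sigma$ and $f$ from Proposition \ref{p:amp}, and suppose that
\begin{equation}\label{ins}
a(x)=\I+\zeta(x)\big(\Sigma(jx)-\I\big)\qquad\text{for }x\in U .
\end{equation}
Put $g:=\varphi\cdot\big(f(j\,\cdot)-\frac34\big)$, so that $|g|\le\kappa_*$. Apply Lemma \ref{l:two} with $\eta=c_U/8$. For large $j$ we obtain
$$
\mu_\alpha(g)\ge-\eta,\qquad\mu_2(g)\le-\tfrac12\mu_2(\varphi)+\eta .
$$
Therefore
\begin{equation}\label{fin}
\mathcal D\ge\frac{c_U}{4\kappa_*}.
\end{equation}
The choice of $j$ depends only on $U$ and $\alpha$. In particular, it does not depend on the values of $a$ outside $U$, or on the solutions.

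For (i), take $U=B_1$, put $a=\I$ outside $U$, and let $\sigma:=\sqrt a$.

For (ii), choose $\alpha_k\uparrow2$ in $(2-10^{-4},2)$ such that $k\,\omega(2-\alpha_k)\le c_{U_k}/(4\kappa_*)$. Define $a$ on each $U_k$ by \eqref{ins}, using the medium and the integer $j$ that belong to $(U_k,\alpha_k)$. Put $a=\I$ elsewhere, and $\sigma:=\sqrt a$. Then \eqref{fin} holds for every $k$, with $U=U_k$ and $\alpha=\alpha_k$.\qed

\end{document}
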